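\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{maintheorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dtv}{d_{\mathrm{tv}}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Exp}{\operatorname{Exp}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title[Entries of uniform doubly stochastic matrices]{A Short Proof that Uniform Doubly Stochastic Matrices have Exponential Entries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chatterjee, Diaconis and Sly showed that a rescaled entry of a uniform $n\times n$ doubly stochastic matrix is within $O(n^{-1/2+\epsilon})$ of an exponential variable in total variation. We give a half-page proof, with the stronger bound $4/n$. It uses a dilation of the Birkhoff polytope, a union bound and the Brunn--Minkowski inequality, and needs no volume estimate or concentration inequality. We also give short proofs of their theorems on the largest entry, singular values, sub-matrices and mixing time.
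\end{abstract}
\vspace{1cm}

The doubly stochastic $n\times n$ matrices form a convex set of dimension $(n-1)^2$, the Birkhoff polytope. Let $X=(X_{ij})$ be a uniformly random point of it, where $n\geq2$. Chatterjee, Diaconis and Sly~\cite{CDS} showed that in several respects $nX$ resembles a matrix $Y=(Y_{ij})$ of independent exponential variables of mean one. Their main theorem says that $nX_{11}$ converges to the exponential law $\Exp(1)$ in total variation, at rate $O(n^{-1/2+\epsilon})$ for every $\epsilon>0$. The purpose of this paper is to give a direct proof, which also improves the rate.

\begin{maintheorem}\label{t:main}
For every $n\geq 2$,
\[
\dtv\big(nX_{11},\Exp(1)\big)\leq \frac4n .
\]
\end{maintheorem}

The idea is to look at the \emph{smallest} entry. Its law can be written down exactly, because the matrices whose entries all exceed a given level form a scaled copy of the whole polytope. This shows that the hazard rate of $nX_{11}$ at zero is at least $(1-1/n)^2$. By convexity the hazard rate can only increase from there. A variable of mean one whose hazard rate is never much below one has to be nearly exponential.

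The other four theorems of~\cite{CDS} also have short proofs, which we include. None of them is used for Theorem~\ref{t:main}. The first concerns the largest entry and is a by-product of the argument above.

\begin{maintheorem}\label{t:max}
For every $\epsilon>0$, as $n\to\infty$,
\[
P\Big(\max_{i,j} nX_{ij}>(2+\epsilon)\log n\Big)\to0 .
\]
\end{maintheorem}

The next identifies the limiting spectrum. Write $\sigma_1(A)\leq\dots\leq\sigma_n(A)$ for the singular values of a matrix $A$, and $\mu$ for the quarter-circle law, which has density $\frac1\pi\sqrt{4-x^2}$ on $[0,2]$.

\begin{maintheorem}\label{t:singular}
Let $\bar X=n^{1/2}(X-EX)$. Then $\frac1n\sum_{i=1}^n\delta_{\sigma_i(\bar X)}\to\mu$ weakly, in probability.
\end{maintheorem}

Whole blocks of entries are also close to independent exponentials. Let $A^{[k]}$ denote the upper left $k\times k$ corner of $A$. The following bound tends to zero when $k=o(\sqrt{n/\log n})$, and so throughout the range $k=O(\sqrt n/\log n)$ stated in~\cite{CDS}.

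\begin{maintheorem}\label{t:box}
For $1\leq k\leq n-1$,
\[
\dtv\big(nX^{[k]},Y^{[k]}\big)\leq k\sqrt{\frac{3\log n}{n-1}} .
\]
\end{maintheorem}

Lastly, $X$ is the transition matrix of a Markov chain with uniform stationary law. Its mixing time is the first time at which, from every starting state, the chain is within $1/4$ of uniform in total variation.

\begin{maintheorem}\label{t:mixing}
With probability tending to one, the mixing time of $X$ equals $2$.
\end{maintheorem}

Section~\ref{s:back} discusses earlier proofs and the sources of the ideas used here. Section~\ref{s:marginal} proves Theorems~\ref{t:main} and~\ref{t:max}, and can be read on its own. In Section~\ref{s:joint} we compare the Birkhoff polytope with polytopes having unequal margins and deduce Theorems~\ref{t:box} and~\ref{t:mixing}. Theorem~\ref{t:singular} is proved in Section~\ref{s:singular}.

\section{Background}\label{s:back}

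Three lines of earlier work are relevant: transference from independent entries, exponential approximation through hazard rates, and the use of convexity and entropy.

\subsection{Volumes and transference}
The proof of the main theorem in~\cite{CDS} has three stages. It starts from the asymptotic formula of Canfield and McKay~\cite{CM} for the volume of the Birkhoff polytope. From this it derives a transference inequality: an event for $nX$ has probability at most $n^{4n}$ times that of the corresponding event for $Y$. It then applies the Azuma--Hoeffding inequality to the empirical distribution of the entries, and concludes by exchangeability. Only a lower bound on the volume is needed, and such bounds are also given in~\cite{Bar09,BLP,BR}.

The same scheme was applied to contingency tables by Dittmer, Lyu and Pak~\cite{DLP} and by Wu~\cite{Wu}, and Lyu and Mukherjee~\cite{LM} developed it for general margins and base measures. One version of their transference principle avoids volume formulas, at the cost of a larger factor $\exp(O(n^{3/2}\log^2n))$. Even with the factor $n^{4n}$, Hoeffding's inequality for $n^2$ entries detects only deviations of order at least $\sqrt{\log n/n}$, which explains the rate in~\cite{CDS}. Our proof of Theorem~\ref{t:main} uses none of the three stages. The circular law conjectured in~\cite{CDS} was proved by Nguyen~\cite{Ngu} and is not treated here.

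\subsection{Hazard rates}
The hazard rate of a positive variable with density $f$ and tail function $G$ is $f/G$. Reliability theory has many results which turn a one-sided condition on the hazard rate into an exponential approximation; see Brown and Ge~\cite{BG} and Brown~\cite{Bro}. When the mean is one, $G$ is itself a density, called the equilibrium density. Comparing $f$ with $G$ is a standard device there, and in Stein's method~\cite{PR}. Jaramillo and Melbourne~\cite{JM} give related total variation bounds from log-concavity and local information at one point. The last step of our proof belongs to this tradition and is proved in full.

The dilation in the first step is the familiar computation for the smallest coordinate of a uniform point in a simplex. Infinitesimally it is the decomposition of a polytope into pyramids over its facets. What we add is the observation that these simple facts, together with symmetry, determine the marginal law. We have not seen them used for this purpose.

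\subsection{Convexity and entropy}
The Brunn--Minkowski inequality makes the volume of a transportation polytope log-concave in its margins. Barvinok~\cite{Bar07,Bar09} proved discrete analogues of this fact, and used log-concavity of the volumes of fibres to estimate volumes, as we do in Lemma~\ref{l:entropy}. Up to scaling, Lemma~\ref{l:margins} is the square case of \cite[Lemma~3.1]{CDS}; we prove it afresh. Deducing approximate independence from superadditivity of relative entropy is Csisz\'ar's method~\cite{Csi}, and the coupling in Section~\ref{s:singular} is Marton's~\cite{Mar}.

\section{Marginal Law of a Single Entry}\label{s:marginal}

Let $B$ be the set of non-negative $n\times n$ matrices with all row and column sums equal to $n$, so that $Z=nX$ is uniform on $B$. Let $J$ be the matrix of ones, and put
\[
d=\dim B=(n-1)^2,\qquad a=\frac{d}{n^2}=\Big(1-\frac1n\Big)^2 .
\]
A matrix with given row and column sums is determined by its upper left $(n-1)\times(n-1)$ corner. For a set of such matrices, $\vol$ denotes the Lebesgue measure in $\mathbb R^d$ of the set of corners. This is a fixed multiple of $d$-dimensional Euclidean volume, so it is unchanged by permuting rows or columns. In particular the entries of $Z$ all have the same law, which has a density and has mean one.

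The only result we quote in this section is the Brunn--Minkowski inequality (see~\cite{Gar}): for non-empty compact convex sets $K_i\subset\mathbb R^d$ and finitely many weights $\theta_i>0$ with sum one,
\begin{equation}\label{e:BM}
\vol\Big(\sum_i\theta_iK_i\Big)\geq\prod_i\vol(K_i)^{\theta_i}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $G(t)=P(Z_{11}\geq t)$ and let $f=-G'$ be the density of $Z_{11}$.

For $0\leq t<1$, the matrices in $B$ with all entries at least $t$ are exactly those in $tJ+(1-t)B$. Hence $P(\min_{i,j}Z_{ij}\geq t)=(1-t)^d$, and a union bound gives
\begin{equation}\label{e:union}
1-G(t)\geq\frac{1-(1-t)^d}{n^2}=at+O(t^2)\qquad\text{as }t\downarrow0 .
\end{equation}

The convex sets $B_t=\{z\in B:z_{11}\geq t\}$, $0\leq t<n$, have positive volume and satisfy $\theta B_s+(1-\theta)B_t\subset B_{\theta s+(1-\theta)t}$. By~\eqref{e:BM}, the function $\phi=-\log G$ is therefore convex on $[0,n)$. Since $\phi(0)=0$ and $\phi\geq1-G$, \eqref{e:union} shows that its slope is at least $a$ at the origin, and hence everywhere. As $f=\phi'G$ on $(0,n)$, and $f$ and $G$ vanish beyond $n$, we obtain
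\begin{equation}\label{e:hazard}
f(t)\geq aG(t)\quad\text{for almost every }t\geq0,\qquad G(t)\leq e^{-at}\quad\text{for all }t\geq0 .
\end{equation}

Two probability densities which both dominate a non-negative function of integral $a$ are within $1-a$ in total variation. By~\eqref{e:hazard}, the densities $f(t)$ and $ae^{-at}$ both dominate $aG(t)$, whose integral is $aEZ_{11}=a$. The densities $ae^{-at}$ and $e^{-t}$ both dominate $ae^{-t}$. Therefore
\[
\dtv\big(Z_{11},\Exp(1)\big)\leq2(1-a)\leq\frac4n. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:max}]
By~\eqref{e:hazard} and a union bound, the probability in question is at most $n^{2-a(2+\epsilon)}$. This tends to zero because $a\to1$.
\end{proof}

\begin{remark}
Little about matrices was used. Let $B$ be any bounded intersection of $[0,\infty)^N$ with an affine subspace. Suppose that $B$ has dimension $d\geq1$ and is invariant under a transitive group of permutations of the coordinates. Scale $B$ so that its centroid is $(1,\dots,1)$. The same proof, with $a=d/N$, shows that each coordinate of a uniform point is within $2(1-d/N)$ of $\Exp(1)$. For instance, for non-negative $n\times n\times n$ arrays with all line sums equal to $n$ we have $d=(n-1)^3$, and the bound is at most $6/n$.
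\end{remark}

\section{Joint Properties of the Entries}\label{s:joint}

In this section we bound the relative entropy and the joint moments of $Z$, and apply the bounds to sub-matrices and to the mixing time. Both come from a second use of~\eqref{e:BM}.

\subsection{Unequal margins}
For $r,c\in[0,\infty)^n$ with the same sum, let $\cT(r,c)$ be the polytope of non-negative matrices with row sums $r$ and column sums $c$.

\begin{lemma}\label{l:margins}
If $\sum_ir_i=\sum_jc_j=T$, then $\vol\cT(r,c)\leq(T/n^2)^d\vol B$.
\end{lemma}

\begin{proof}
Permuting rows and columns produces $(n!)^2$ copies of $\cT(r,c)$, all of the same volume. Their Minkowski average consists of non-negative matrices with all row and column sums equal to $T/n$, so it lies in $(T/n^2)B$. Now apply~\eqref{e:BM}.
\end{proof}

\subsection{Entropy and sub-matrices}
If $U$ and $U'$ have densities $p$ and $q$, write $D(U\,\|\,U')=\int p\log(p/q)$. We use two standard facts (see \cite[Chapter~4]{BLM}). The first is Pinsker's inequality, $2\dtv(U,U')^2\leq D(U\,\|\,U')$. The second is superadditivity: if $U'$ has independent coordinates, then $D(U\,\|\,U')\geq\sum_bD(U_b\,\|\,U'_b)$ for any family of disjoint blocks $b$ of coordinates.

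\begin{lemma}\label{l:entropy}
We have $D\big(Z^{[n-1]}\,\|\,Y^{[n-1]}\big)\leq\frac32(n-1)\log n$.
\end{lemma}

\begin{proof}
The density of $Z^{[n-1]}$ is $1/\vol B$ on its support, and its $d$ entries have mean one. So the relative entropy equals $d-\log\vol B$.

Consider all non-negative $n\times n$ matrices with row sums $n$, using the first $n-1$ columns as coordinates. They form a product of $n$ simplices, of volume $(n^{n-1}/(n-1)!)^n$. Replace the $n-1$ coordinates in the last row by the column sums $c_1,\dots,c_{n-1}$; this change of variables has Jacobian one. These sums range over a simplex of volume $n^{2(n-1)}/(n-1)!$, and by Lemma~\ref{l:margins} each fibre has volume at most $\vol B$. Dividing, and using $n!\leq e^{1-n}n^{n+1/2}$, we find that
\[
\vol B\geq\Big(\frac{n^{n-1}}{n!}\Big)^{n-1}\geq e^{d}\,n^{-3(n-1)/2}. \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:box}]
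Let $m=\lfloor(n-1)/k\rfloor\geq(n-1)/(2k)$. The corner $Z^{[n-1]}$ contains $m^2$ disjoint $k\times k$ blocks, each distributed as $Z^{[k]}$. Pinsker's inequality, superadditivity and Lemma~\ref{l:entropy} give
\[
2m^2\,\dtv\big(Z^{[k]},Y^{[k]}\big)^2\leq m^2D\big(Z^{[k]}\,\|\,Y^{[k]}\big)\leq\tfrac32(n-1)\log n ,
\]
and the theorem follows.
\end{proof}

\subsection{Joint moments}
The tail bound in~\eqref{e:hazard} extends to all the entries at once, which gives the following comparison.

\begin{lemma}\label{l:moments}
For all non-negative integers $m_{ij}$,
\[
E\prod_{i,j}Z_{ij}^{m_{ij}}\leq E\prod_{i,j}(Y_{ij}/a)^{m_{ij}} .
\]
\end{lemma}

\begin{proof}
Let $x$ be a non-negative matrix whose entries sum to $s$, and read inequalities between matrices entrywise. The set $\{z\in B:z\geq x\}$ is either empty or a translate of some $\cT(r,c)$ with total $n^2-s$. By Lemma~\ref{l:margins},
\[
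P(Z\geq x)\leq(1-s/n^2)_+^d\leq e^{-as}=P(Y/a\geq x).
\]
Set $x_{ij}=0$ where $m_{ij}=0$, and integrate each remaining variable over $(0,\infty)$ against $m_{ij}x_{ij}^{m_{ij}-1}\,dx_{ij}$.
\end{proof}

Since $a\geq1/4$, every fixed joint moment of $Z$ is bounded in $n$. With Theorem~\ref{t:box}, this also recovers the fact from~\cite{CDS} that these moments converge to those of $Y$.

\subsection{Mixing in two steps}
The distance from stationarity at time $t$ is
\[
\Delta(t)=\max_i\sum_j\Big((X^t)_{ij}-\frac1n\Big)_+=\max_i\sum_j\Big(\frac1n-(X^t)_{ij}\Big)_+ .
\]

\begin{proof}[Proof of Theorem~\ref{t:mixing}]
We have $\Delta(0)=1-1/n$ and $\Delta(1)\geq\frac1n\sum_j(1-Z_{1j})_+$. The summands are exchangeable and lie in $[0,1]$. By Theorem~\ref{t:box} with $k=2$, their means tend to $E(1-Y_{11})_+=1/e$ and their covariances tend to zero. So their average tends in probability to $1/e>1/4$, and one step is not enough.

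For two steps, fix $i,j$ and put $W=\sum_kY_{ik}Y_{kj}$. Let $M=\prod_{u,v}Y_{uv}^{m_{uv}}$ be a monomial of degree $2t$. Since $EM=\prod_{u,v}m_{uv}!$, we have
\[
\frac{E[MW]}{EM}=\sum_{k=1}^n(m_{ik}+1)\big(m_{kj}+1+\mathbf 1_{\{i=j=k\}}\big)\leq n+4t^2+6t+1\leq n+4(t+1)^2 .
\]
As $W^t$ is a sum of such monomials, induction gives $EW^p\leq(n+4p^2)^p$ for every integer $p\geq1$. Now $n(X^2)_{ij}=\frac1n\sum_kZ_{ik}Z_{kj}$, so Lemma~\ref{l:moments}, Markov's inequality and a union bound give
\[
P\Big(\max_{i,j}n(X^2)_{ij}>1+\epsilon\Big)\leq n^2\left(\frac{1+4p^2/n}{a^2(1+\epsilon)}\right)^p .
\]
For fixed $\epsilon>0$ and $p=\lceil n^{1/3}\rceil$ the right side tends to zero. Outside this event $\Delta(2)\leq\epsilon$, and taking $\epsilon=1/4$ completes the proof.
\end{proof}

\section{The Singular Value Distribution}\label{s:singular}

We prove Theorem~\ref{t:singular} by coupling $Z$ and $Y$ so that most of their entries agree. Three classical results are used.
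\begin{itemize}
\item Marton's inequality (\cite{Mar}; see also \cite[Chapter~8]{BLM}). If $U,U'$ are random vectors in $\mathbb R^d$ and $U'$ has independent coordinates, they can be coupled so that $\sum_\ell P(U_\ell\neq U'_\ell)\leq\sqrt{d\,D(U\,\|\,U')/2}$.
\item Mirsky's inequality~\cite{Mir}. For real $n\times n$ matrices $A$ and $A'$, we have $\sum_i(\sigma_i(A)-\sigma_i(A'))^2\leq\sum_{i,j}(A_{ij}-A'_{ij})^2$.
\item The Mar\v{c}enko--Pastur theorem (\cite{MP}; see \cite[Theorem~3.6]{BS}). If $A$ is $n\times n$ and has independent entries with a fixed common law of mean zero and variance one, then $\frac1n\sum_i\delta_{\sigma_i(n^{-1/2}A)}\to\mu$ weakly, in probability.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{t:singular}]
Couple $Z^{[n-1]}$ and $Y^{[n-1]}$ by Marton's inequality, and fill in the last row and column of $Y$ independently. By Lemma~\ref{l:entropy},
\[
\sum_{i,j}P(Z_{ij}\neq Y_{ij})=O\big(n^{3/2}\sqrt{\log n}\big)=o(n^2).
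\]
The entries have bounded fourth moments by~\eqref{e:hazard}, so the Cauchy--Schwarz inequality gives
\[
E\sum_{i,j}(Z_{ij}-Y_{ij})^2\leq\Big(\sum_{i,j}E(Z_{ij}-Y_{ij})^4\Big)^{1/2}\Big(\sum_{i,j}P(Z_{ij}\neq Y_{ij})\Big)^{1/2}=o(n^2).
\]
We have $\bar X=n^{-1/2}(Z-J)$. Put $\bar Y=n^{-1/2}(Y-J)$. By Mirsky's inequality,
\[
E\,\frac1n\sum_i\big(\sigma_i(\bar X)-\sigma_i(\bar Y)\big)^2\to0 .
\]
Hence, for every bounded Lipschitz function $g$, the averages $\frac1n\sum_ig(\sigma_i(\bar X))$ and $\frac1n\sum_ig(\sigma_i(\bar Y))$ differ by $o(1)$ in probability. The second converges in probability to $\int g\,d\mu$ by the Mar\v{c}enko--Pastur theorem, and so the first does too.
\end{proof}

\end{document}
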